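\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\baire}{\mathsf{BAIRE}}
\newcommand{\toast}{\mathsf{TOAST}}
\newcommand{\fiid}{\mathsf{fiid}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\fW}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\title{Local Problems on Regular Trees:\\ A Short Proof that $\baire=\local(O(\log n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky proved that the local problems on regular trees with Baire measurable solutions are exactly those solvable in $O(\log n)$ distributed rounds. Both properties are equivalent to Bernshteyn's condition, the existence of an $\ell$-full set. The difficult step is to extract such a set from an algorithm.
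\begin{enumerate}
\item We carry out this step with one short gluing lemma and the pigeonhole principle. No equivalence classes of trees, pumping lemma or automata are needed. The argument applies directly to any algorithm with $n^{o(1)}$ rounds, deterministic or randomized.
\item We give complete proofs of the remaining parts of the theorem, including those on toast algorithms and factors of iid.
\end{enumerate}
\end{abstract}

\section{Introduction}

A local problem asks for a labeling of a graph that obeys given constraints at each vertex and edge. Proper coloring and perfect matching are examples. Three areas ask when such a problem can be solved on regular trees.

\paragraph{Distributed Computing}
In Linial's $\local$ model \cite{Lin}, each vertex of an $n$-vertex tree chooses its labels after inspecting a ball around itself. The radius of the ball is the number of rounds.

\paragraph{Factors of iid Processes}
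Here the tree is infinite, and the labeling is computed from independent random variables by a rule that commutes with automorphisms.

\paragraph{Descriptive Combinatorics}
Here the graph is a Borel forest on a Polish space. The class $\baire$ consists of the problems that can always be solved by a Borel labeling outside a meager set.

\medskip
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite{BCG}, building on unpublished work of Bernshteyn, tied these settings together as follows.

\begin{theorem}[\cite{BCG}]\label{thm:intro}
On $\Delta$-regular trees, $\fiid\subseteq\baire=\local(O(\log n))$.
\end{theorem}

The equality is also the main result of the extended paper \cite{BCG2}. We do not discuss the generalization of Marks' technique in \cite{BCG}, which is independent of it.

\section{Our Contributions}

We give a simpler proof of Theorem~\ref{thm:intro}, in the full form stated in \cite[Section 6]{BCG}; see Theorem~\ref{thm:main}. As there, the link between the areas is an \emph{$\ell$-full set}: a set of vertex configurations, any two of which can be connected inside the set along every path of length at least $\ell$. What is new is the proof that a fast algorithm yields such a set.

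\paragraph{Earlier Proofs}
The proofs in \cite{BCG,BCG2} rest on the machinery of Chang and Pettie \cite{CP}. In \cite{BCG}, one sorts rooted and bipolar trees into equivalence classes, proves replacement and pumping lemmas, and finds a fixed point of a tree-building operation by a double iteration. A second stabilization argument and four lemmas on paths give the $\ell$-full set, once the construction is shown to be feasible by simulation on pumped trees. Randomized algorithms are handled by quoting a derandomization theorem.

Balliu et al.\ \cite{BBC} later gave another analysis of the same complexity range. They attach an automaton to the problem, alternately trim it and pass to flexible strongly connected components, and match the resulting sequences with layered lower bound graphs. This determines the exact polynomial complexities, which our argument does not. Dhar et al.\ \cite{DKL} extended that analysis to stronger models. The recent gap theorem of d'Amore and Lievonen \cite{dAL} is proved by a reduction to the gap theorem of \cite{CP}.

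\paragraph{Ranked Views}
We would like to take the configurations that the algorithm outputs. To connect two of them, place the neighborhoods that produce them at the ends of a long path and run the algorithm. The obstacle, noted in \cite{BCG}, is that some configurations may be used only next to dead ends, through which no long path can leave. Complete balls have no dead ends, but they are too large to occur in an $n$-vertex tree.

We therefore say that a neighborhood has \emph{rank $j$} if it contains a $j$-fold comb and obeys a polynomial size bound. Two neighborhoods of rank $j$ can be joined, in any directions, by a path whose inner vertices see neighborhoods of rank $j-1$. There are only finitely many configurations, so two consecutive ranks produce the same ones. These form an $\ell$-full set.

\paragraph{Borrowed Ideas}
Placing two witnesses far apart is Bernshteyn's argument for $\baire$, as reported in \cite{BCG}. The closest relative of our pigeonhole step is Weilacher's diagonalization for computable forests \cite{Wei}, which repeatedly joins two witnesses by a path to force a new configuration. A stabilizing chain of sets also occurs in \cite{BCG}, and trees of nested paths are the usual hard instances \cite{CP,BBC}. Our addition is the notion of rank, under which gluing is immediate, together with probability thresholds that take care of randomness. The other implications follow known lines, credited where they appear.

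\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} states and proves the full theorem. The new argument is Theorem~\ref{thm:nec}, whose proof uses no other result of the paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local Problems on $\Delta$-regular trees}

Fix $\Delta\ge2$ and let $T_\Delta$ be the infinite tree with all degrees equal to $\Delta$. We identify vertex sets with the subgraphs they induce, and write $B(\cdot,r)$ for the radius-$r$ neighborhood of a vertex or a set. The length of a path is its number of edges.

Each edge $e=uv$ consists of two \emph{half-edges}, $(u,e)$ and $(v,e)$. We regard any tree of maximum degree at most $\Delta$ as \emph{$\Delta$-regular} by giving each vertex of degree $d$ another $\Delta-d$ \emph{virtual} half-edges. When half-edges are labeled, the \emph{configuration} of a vertex or an edge is the multiset of labels on its half-edges.

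\begin{definition}[LCL]
An \emph{LCL} $\Pi=(\Sigma,\fV,\fE)$ consists of a finite label set $\Sigma$, a set $\fV$ of $\Delta$-element multisets over $\Sigma$, and a set $\fE$ of $2$-element multisets over $\Sigma$. For $\fW\subseteq\fV$, a \emph{$\fW$-coloring} is a labeling of half-edges with all vertex configurations in $\fW$ and all edge configurations in $\fE$. A \emph{$\Pi$-coloring} is a $\fV$-coloring.
\end{definition}

\subsection{The $\local$ model}

In an $r(n)$-round algorithm, each vertex of an $n$-vertex $\Delta$-regular tree labels its half-edges as a function of $n$ and of its radius-$r(n)$ neighborhood. For a \emph{deterministic} algorithm, the vertices carry distinct identifiers from $[n^C]$, where $C\ge1$ is a constant, and the output must always be a $\Pi$-coloring. For a \emph{randomized} algorithm, they carry independent random strings, and the output must be a $\Pi$-coloring with probability at least $1-1/n$. We write $\Pi\in\local(O(\log n))$ if $\Pi$ has a deterministic $O(\log n)$-round algorithm.

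We use one standard result: on graphs of bounded degree, a maximal independent set can be found deterministically in $O(\log^*n)$ rounds \cite{Lin}.

\subsection{Descriptive combinatorics}

We write $\Pi\in\baire$ if every Borel graph on a Polish space whose components are copies of $T_\Delta$ has a Borel labeling of half-edges that is a $\Pi$-coloring on a comeager set of vertices. A set is \emph{invariant} if it is a union of components. Again we use one standard result: a Borel graph of bounded degree can be partitioned into finitely many Borel independent sets \cite{KST}.

\subsection{Random processes}

Equip $\Omega=[0,1]^{V(T_\Delta)}$ with the product topology, the product Lebesgue measure and the natural action of $\Aut(T_\Delta)$. We write $\Pi\in\fiid$ if some measurable equivariant map from $\Omega$ to half-edge labelings of $T_\Delta$ almost surely gives a $\Pi$-coloring.

\section{$\baire=\local(O(\log n))$}\label{sec:main}

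\paragraph{$\toast$}
Let $q\ge1$. A \emph{$q$-toast} \cite{CM,GJKS} is a cover of the vertices of a graph by finite connected sets, called \emph{pieces}, such that any two distinct pieces $C,D$ satisfy
\[
B(C,q)\subseteq D,\qquad B(D,q)\subseteq C,\qquad\text{or}\qquad \dist(C,D)>q.
\]
Pieces at distance at most $1$ are nested, so every finite path lies in a single piece.

A \emph{$\toast$ algorithm} \cite{GR} for $\Pi$ consists of a number $q$ and a rule that extends a partial labeling of a finite $\Delta$-regular tree to a total one. The rule may break ties using a given linear order of the half-edges, and it depends only on the isomorphism type of its input. For every $q$-toast on $T_\Delta$ and every order, applying the rule to each piece after all pieces inside it must produce a $\Pi$-coloring.

\paragraph{Combinatorial Condition}
The following notion is due to Bernshteyn. We count the edges of a path where \cite{BCG} counts its vertices, which shifts $\ell$ by one.

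\begin{definition}[$\ell$-full set]
A set $\fW\subseteq\fV$ \emph{connects at length $k$} if every labeling of the two endpoints of a path of length $k$ by configurations from $\fW$ extends to a $\fW$-coloring of the path. For $\ell\ge1$, it is \emph{$\ell$-full} if it is nonempty and connects at every length $k\ge\ell$.
\end{definition}

A \emph{state} of $\fW$ is a pair $(c,a)$ with $a\in c\in\fW$. A half-edge has state $(c,a)$ if its label is $a$ and its vertex has configuration $c$. Thus $\fW$ connects at length $k$ exactly when any two states of $\fW$ appear on the first and last half-edges of some $\fW$-colored path of length $k$.

\begin{theorem}[\cite{BCG}]\label{thm:main}
For every LCL $\Pi$ on $\Delta$-regular trees, these statements are equivalent:
\begin{enumerate}
\item[(1)] $\Pi\in\baire$;
\item[(2)] $\Pi$ has a $\toast$ algorithm;
\item[(3)] $\Pi$ has an $\ell$-full set for some $\ell$;
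\item[(4)] $\Pi\in\local(O(\log n))$;
\item[(5)] $\Pi$ has a deterministic or randomized $n^{o(1)}$-round algorithm.
\end{enumerate}
They all hold if $\Pi\in\fiid$.
\end{theorem}

We prove the two cycles $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$ and $(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(3)$, in which $(4)\Rightarrow(5)$ is trivial. The claim about $\fiid$ is proved together with $(1)\Rightarrow(3)$.

\subsection{Sufficiency}

Here we keep the strategy of \cite{BCG}. Let $\fW$ be $\ell$-full. If a vertex is labeled by a configuration from $\fW$, then an unlabeled neighbor can be \emph{matched} to it, that is, labeled from $\fW$ so that the edge between them is valid. To see this, take a $\fW$-colored path that starts with the given state, and copy its second vertex.

\begin{proposition}[$(3)\Rightarrow(2)$]
If $\Pi$ has an $\ell$-full set $\fW$, then it has a $\toast$ algorithm with $q=2\ell$.
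\end{proposition}

\begin{proof}
We give each piece $E$ a $\fW$-coloring. By induction, the labeled part of $E$ consists of its maximal proper subpieces $D_1,\dots,D_p$, which are $\fW$-colored and more than $2\ell$ apart. Root $E$ in $D_1$. If $p=0$, choose any root and label it from $\fW$.

For $i\ge2$, let $P_i$ consist of the first $\ell$ edges of the shortest path from $D_i$ to the root. These paths are vertex-disjoint, and each meets the labeled part only at its lower end. Go through the unlabeled vertices from the root downwards, matching each to its parent. As soon as the upper end of some $P_i$ is labeled, fill in $P_i$ by fullness. Every edge lies in some $D_i$, lies in some $P_i$, or was matched, so every edge is valid.
\end{proof}

\begin{proposition}[$(2)\Rightarrow(1)$]
If $\Pi$ has a $\toast$ algorithm, then $\Pi\in\baire$.
\end{proposition}

\begin{proof}
Let $\fG$ be a Borel graph on a Polish space $X$ whose components are copies of $T_\Delta$. Let $q$ be the parameter of the algorithm, and set $d_0=0$ and $d_{i+1}=4d_i+2q+4$.

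There are Borel sets $A_0,A_1,\dots$ with invariant comeager union $Y$ such that the points of $A_i$ are more than $d_{i+1}+1$ apart. This is a lemma of Marks and Unger \cite[Lemma 3.1]{MU}, whose proof we recall. Fix countably many Borel maps $\varphi\colon X\to X$ whose values at each $x$ list the component of $x$. Enumerate as $(O_i,\varphi_i)$ all pairs of a nonempty basic open set and one of these maps. By \cite{KST}, $X$ is a finite union of Borel sets whose points are more than $d_{i+1}+1$ apart. Choose one of them, $A_i$, with $\varphi_i^{-1}(A_i)\cap O_i$ nonmeager. Then each $\varphi^{-1}(\bigcup_iA_i)$ is comeager. Let $Y$ be the intersection of these sets, and replace $A_i$ by $A_i\cap Y$.

We now build a $q$-toast on $Y$. Let $U_0=\emptyset$. At stage $i$, for each $x\in A_i$, let the piece $C_{i,x}$ be the component of $x$ in $U_i\cup\{x\}$, and put
\[
U_{i+1}=U_i\cup\bigcup_{x\in A_i}B(C_{i,x},q).
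\]
The components of $U_i$ have diameter at most $d_i$. Indeed, assuming this for $i$, the set $B(C_{i,x},q)$ and all components of $U_i$ within distance $1$ of it lie in the ball of radius $2d_i+q+2=d_{i+1}/2$ around $x$. These balls are disjoint and nonadjacent for distinct $x\in A_i$. This gives the bound for $i+1$, and shows that pieces of the same stage are more than $q$ apart. If $C$ is a piece of an earlier stage, then $B(C,q)$ is a connected subset of $U_i$, so it is contained in $C_{i,x}$ or disjoint from it. Hence the pieces form a $q$-toast on $Y$.

Run the $\toast$ algorithm stage by stage, using a Borel linear order of the half-edges. Each stage is determined by Borel data within a bounded radius, so the result is a Borel $\Pi$-coloring on $Y$. Use a constant label outside $Y$.
\end{proof}

\begin{proposition}[$(3)\Rightarrow(4)$]
If $\Pi$ has an $\ell$-full set $\fW$, then $\Pi\in\local(O(\log n))$.
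\end{proposition}

\begin{proof}
We use rake-and-compress \cite{MR,CP}. Let $G_1$ be the input tree. In the forest $G_i$, let $R_i$ be the set of vertices of degree at most $1$. A \emph{chain} is a component of the set of vertices of degree $2$, and it is \emph{long} if it has at least $\ell$ vertices. Delete $R_i$ and all long chains to obtain $G_{i+1}$. This takes $O(\ell)$ rounds.

The forest $G_i$ has at most $|R_i|$ vertices of degree at least $3$. Replacing its chains by edges gives a forest on at most $2|R_i|$ vertices, so there are at most $2|R_i|$ chains. Hence
\[
|G_{i+1}|\le2\ell|R_i|\le2\ell\,(|G_i|-|G_{i+1}|),
\]
and the process ends after $O(\log n)$ steps.

A long chain of $G_i$ has two outer neighbors in $G_i$. Choose in the chain a maximal set of \emph{anchors} at distance at least $\ell$ from each other and from these neighbors. One maximal independent set computation does this for all chains and all $i$ in $O(\log^*n)$ rounds. The anchors cut the path between the outer neighbors into segments with lengths in $[\ell,2\ell)$.

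Now go backwards, extending a $\fW$-coloring from $G_{i+1}$ to $G_i$ in $O(\ell)$ rounds. Match each vertex of $R_i$ to its labeled neighbor, or label it arbitrarily from $\fW$ if it has none. Of two adjacent vertices of $R_i$, the one with the smaller identifier goes first. All outer neighbors of long chains are now labeled. Label the anchors arbitrarily from $\fW$, and fill in the segments by fullness.
\end{proof}

With random identifiers from $[n^3]$, this is also a randomized $O(\log n)$-round algorithm.

\subsection{Necessity}

The first result is Bernshteyn's. We expand the sketch in \cite{BCG}, treating category and measure together by means of the quotient space from \cite[Appendix A]{BCG}.

\begin{proposition}[$(1)\Rightarrow(3)$]
Every LCL in $\baire$ or in $\fiid$ has an $\ell$-full set for some $\ell$.
\end{proposition}

\begin{proof}
Let \emph{small} mean meager in the first case and null in the second. Fix a ray $v_0,v_1,\dots$ in $T_\Delta$. We need an equivariant map $F$ on $\Omega$, Borel or measurable respectively, that gives a $\Pi$-coloring outside a small set. For $\fiid$ this is the definition.

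For $\baire$, let $\Omega'\subseteq\Omega$ be the dense $G_\delta$ set of injective points. Let $X$ be the set of isomorphism classes $[\omega,v]$ of pairs with $\omega\in\Omega'$ and $v\in T_\Delta$. This is the quotient of $\Omega'$ by the stabilizer of $v_0$, a compact group. So $X$ is Polish, and each map $\omega\mapsto[\omega,v]$ is continuous and open. Join $[\omega,u]$ to $[\omega,v]$ whenever $uv$ is an edge. This graph is closed in $X^2$, and by injectivity $v\mapsto[\omega,v]$ is an isomorphism from $T_\Delta$ onto a component. Take a Borel labeling that is correct on a comeager set, and let $F(\omega)$ be its pullback along this isomorphism. Continuous open maps pull comeager sets back to comeager sets, so $F(\omega)$ is a $\Pi$-coloring for comeager many $\omega$. Outside $\Omega'$, let $F$ use a constant label.

In both cases, let $\fW$ be the set of configurations that $F$ gives to $v_0$ on a set that is not small. Then $\emptyset\ne\fW\subseteq\fV$, and by equivariance $F$ gives a $\fW$-coloring outside a small set. For a state $s$ of $\fW$, let $Z_s\subseteq\Omega$ be the set on which $(v_0,v_0v_1)$ has state $s$. It is not small, by the symmetry between the half-edges at $v_0$.

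Let $g_k$ be an automorphism sending $(v_0,v_1)$ to $(v_k,v_{k-1})$. For any states $s,s'$ of $\fW$ and all large $k$, the set $Z_s\cap g_kZ_{s'}$ is not small. For category, $Z_s$ and $Z_{s'}$ are comeager in nonempty open cylinders $O$ and $O'$, and for large $k$ the cylinders $O$ and $g_kO'$ use disjoint coordinates and so intersect. For measure, approximation by events that depend on finitely many coordinates gives $\Pr(Z_s\cap g_kZ_{s'})\to\Pr(Z_s)\Pr(Z_{s'})>0$.

So, for all large $k$, some $F(\omega)$ is a $\fW$-coloring with states $s,s'$ at the ends of $v_0,\dots,v_k$. There are finitely many pairs of states, so $\fW$ is $\ell$-full for some $\ell$.
\end{proof}

It remains to prove the main implication.

\begin{theorem}[$(5)\Rightarrow(3)$]\label{thm:nec}
If $\Pi$ has a deterministic or randomized $n^{o(1)}$-round algorithm $\fA$, then it has an $\ell$-full set for some $\ell$.
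\end{theorem}

Let $m=|\fV|\ge1$, and let $t$ be one more than the number of rounds of $\fA$ on $n$-vertex trees. Put
\[
N=(\Delta(2t+1))^{m+1},\qquad \delta_0=n^{-1/2},\qquad \delta_j=\delta_{j-1}^{1/3}\quad(1\le j\le m).
\]
Both $t$ and $N$ are $n^{o(1)}$, while $\delta_m$ is a fixed negative power of $n$. We may therefore fix $n$ so large that
\begin{equation}\label{eq:n}
(4t+2)\,3^mN\le n^{1/4}\qquad\text{and}\qquad(4tm+1)\,\Delta^2\delta_m<1.
\end{equation}

\paragraph{Running the Algorithm}
We run $\fA$ on subtrees $T$ of $T_\Delta$, always telling it that there are $n$ vertices. If $\fA$ is deterministic, we give it independent uniform identifiers from $[n]$. On neighborhoods that occur in no legal input, let it output a constant label. The \emph{view} of $v$ in $T$ is the subtree $T\cap B(v,t)$, centered at $v$. We need only two facts.
\begin{enumerate}
\item[(A)] The distribution of the output at a vertex depends only on its view, up to isomorphism. Two vertices with disjoint views have independent outputs.
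\item[(B)] Let $P$ be a path in an infinite subtree $T$. If the union of the views of its vertices has at most $n^{1/4}$ vertices, then the output on $P$ is a $\Pi$-coloring with probability at least $1-\delta_0$.
\end{enumerate}
Fact (A) is immediate. For (B), extend the union to an $n$-vertex subtree of $T$; this does not change the views along $P$. A randomized algorithm fails on that tree with probability at most $1/n$. For a deterministic one, the identifiers on the union are distinct with probability at least $1-n^{1/2}/n$, and they then extend to a legal assignment.

\paragraph{Ranked Views}
Color the edges of $T_\Delta$ red and blue so that every vertex meets exactly two blue edges. All vertices look alike, so any half-edge can be sent to any other of the same color by a color-preserving automorphism.

The \emph{comb} $K_j(v)$ is the infinite subtree of vertices reachable from $v$ by a path with at most $j$ red edges. For $j\le m$ we have $|K_j(v)\cap B(v,t)|\le N$. Indeed, the path from $v$ to a vertex of this set has at most $m+1$ blue runs, possibly empty. There are at most $2t+1$ choices for each run, and then at most $\Delta$ ways to take a red edge or stop.

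\begin{definition}[Rank]
For $0\le j\le m$, a \emph{view of rank $j$} with center $v$ is a subtree $S$ of $T_\Delta$ such that
\[
K_j(v)\cap B(v,t)\ \subseteq\ S\ \subseteq\ B(v,t)\qquad\text{and}\qquad|S|\le3^{m-j}N.
\]
\end{definition}

If $j\ge1$, a view of rank $j$ also has rank $j-1$, and it contains all $\Delta$ edges at its center.

\begin{lemma}[Gluing]\label{lem:glue}
Let $S,S'$ be views of rank $j\ge1$, let $e,e'$ be edges at their centers, and let $k>2t$. Then some infinite subtree $T$ contains a path $P$ of length $k$ such that
\begin{itemize}
\item the views of its endpoints are copies of $S$ and $S'$, with $e$ and $e'$ as the end edges of $P$;
\item the views of its inner vertices have rank $j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a path $P$ of length $k\ge3$ in $T_\Delta$ whose end edges have the colors of $e$ and $e'$ and whose other edges are blue. Move $S$ and $S'$ by color-preserving automorphisms so that their centers become the endpoints $u,u'$ of $P$, and $e,e'$ become its end edges. All inner vertices $w$ of $P$ have the same comb $K=K_{j-1}(w)$, and $K\subseteq K_j(u)\cap K_j(u')$. Let
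\[
T=S\cup K\cup S'.
\]
The view of $u$ in $T$ is $S$, because $K\cap B(u,t)\subseteq S$ and $S'$ misses $B(u,t)$. Likewise the view of $u'$ is $S'$. The view of an inner vertex $w$ contains $K_{j-1}(w)\cap B(w,t)$ and has at most $|S|+N+|S'|\le3^{m-j+1}N$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\fW_j$ be the set of $c\in\fV$ that $\fA$ outputs with probability at least $\delta_j$ at the center of some view of rank $j$. Since $\delta_0<\dots<\delta_m$, we have
\[
\fW_m\subseteq\fW_{m-1}\subseteq\dots\subseteq\fW_0\subseteq\fV.
\]
The view of $v$ in $K_m(v)$ has rank $m$. By (B) and \eqref{eq:n}, the configuration of $v$ lies in $\fV$ with probability at least $1-\delta_0>m\delta_m$, so $\fW_m\neq\emptyset$. These are $m+1$ nested nonempty subsets of an $m$-element set, so $\fW_j=\fW_{j-1}$ for some $j\ge1$. Call this set $\fW$. We show that it is $\ell$-full for $\ell=2t+1$.

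First let $\ell\le k<2\ell$, and let $s,s'$ be states of $\fW$. As $\fW=\fW_j$, some view $S$ of rank $j$ produces the configuration of $s$ with probability at least $\delta_j$. So one of the $\Delta$ half-edges at its center, say the one on $e$, gets state $s$ with probability at least $\delta_j/\Delta$. Choose $S',e'$ in the same way for $s'$, and run $\fA$ on the tree of Lemma~\ref{lem:glue}. By (A),
\[
\Pr(\text{the ends of $P$ have states $s$ and $s'$})\ \ge\ \delta_j^2/\Delta^2.
\]
The path has at most $4t+2$ vertices, so (B) applies by \eqref{eq:n}. As $\fW=\fW_{j-1}$, each of its at most $4t$ inner vertices gets any given configuration from $\fV\setminus\fW$ with probability less than $\delta_{j-1}=\delta_j^3$. Using \eqref{eq:n} again,
\[
\Pr(\text{$P$ is not $\fW$-colored})\ \le\ \delta_0+4tm\,\delta_j^3\ \le\ (4tm+1)\,\delta_j^3\ <\ \delta_j^2/\Delta^2.
\]
Hence some outcome is a $\fW$-coloring of $P$ with end states $s,s'$, and $\fW$ connects at length $k$.

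A longer path splits into segments with lengths in $[\ell,2\ell)$. Label the splitting vertices arbitrarily from $\fW$ and fill in each segment. Thus $\fW$ connects at every length $k\ge\ell$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:intro}.

\section{Concluding Remarks}

The implication $(5)\Rightarrow(4)$ is the gap theorem of \cite{CP} for regular trees, which is thus a consequence of our proof and not an ingredient. The method suggests two questions.
\begin{enumerate}
\item We used a single value of $n$ satisfying \eqref{eq:n}. So a problem with no $\ell$-full set needs $n^{\Omega(1)}$ rounds, but the exponent we get is far from optimal. Can ranked views recover the exact exponents of \cite{BBC}?
\item Is there an equally short proof of the gap theorem for bounded-degree trees with input labels?
\end{enumerate}

\end{document}
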